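# A power saving for the number of integer points on Markoff–Hurwitz varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the integer solutions of $x_1^2+\dots+x_n^2=ax_1\cdots x_n+k$ of height at most $R$, leaving out the exceptional families. Gamburd, Magee and Ronan proved that their number is asymptotic to $c(\log R)^\beta$, where $\beta=\beta(n)$ is Baragar's exponent. For $n\ge4$ their proof gives no rate. We show that the error is $O((\log R)^{\beta-\delta})$, with $\delta>0$ depending only on $n$. We also obtain a power saving for the number of one-sided simple closed geodesics of bounded length on a hyperbolic thrice-punctured projective plane. The main step is a bound, in a vertical strip, for the resolvent of a transfer operator with infinitely many nonconformal branches. Part of its proof resembles a local form of the approximate eigenfunction argument used by Baladi and Hachemi for Euclid's algorithm.

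## 1. Introduction and statement of results

Fix integers $n\ge3$, $a\ge1$ and $k$. The *Markoff–Hurwitz equation*

$$x_1^2+\dots+x_n^2=a\,x_1\cdots x_n+k \tag{1}$$

is quadratic in each variable. Exchanging the two roots in the $j$th variable gives a *move*, which replaces $x_j$ by

$$x_j'=a\prod_{i\ne j}x_i-x_j .$$

Let $\mathcal G$ be the group generated by the moves, the permutations of coordinates, and the changes of sign of two coordinates.

If $n-2$ coordinates of a positive integer solution have product $2/a$, then (1) only prescribes the difference of the other two, so the solution lies on a line of solutions. A solution is *exceptional* if its $\mathcal G$-orbit contains such a point. There are none if $k<n-2$, and in particular none in Hurwitz's case $k=0$. For a set $S$ of integer solutions, put

$$N_S(R)=\#\{x\in S:\ \max_i|x_i|\le R\}.$$

For Markoff's equation ($n=a=3$, $k=0$), Zagier [22] counted all solutions and obtained $c(\log R)^2+O(\log R\,(\log\log R)^2)$. The error was reduced to $O(\log R\log\log R)$ by McShane and Rivin [17], and recently to $o(\log R)$ by Risager [20]. These results rest on the fact that, in logarithmic coordinates, the moves approximate Euclid's algorithm. The problem then becomes one about lattice points in the plane.

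No such reduction is known for $n\ge4$. Baragar [6, 7] proved that for $k=0$ the count, when unbounded, is $(\log R)^{\beta+o(1)}$. His exponent $\beta=\beta(n)$ need not be an integer: $2.430<\beta(4)<2.477$. Gamburd, Magee and Ronan [11] then proved that the set $S$ of all nonexceptional solutions, if infinite, satisfies

$$N_S(R)=c(\log R)^\beta+o\big((\log R)^\beta\big). \tag{2}$$

They compare the moves with a semigroup of linear maps, which for $n=4$ is that of the Rauzy gasket [1], and apply renewal theory to it. This yields no rate. As far as we know, (2) has not been improved for any $n\ge4$.

The same semigroup governs a geometric problem. Let $\Sigma$ be a complete hyperbolic surface of finite area, homeomorphic to the projective plane minus three points. Let $N_\Sigma(L)$ be the number of one-sided simple closed geodesics of length at most $L$. Using work of Huang and Norbury [13], Magee [16] proved that $N_\Sigma(L)\sim cL^{\beta(4)}$, again without a rate. On closed orientable surfaces, by contrast, Mirzakhani's count of simple closed geodesics [19] is known with a power saving, by Eskin, Mirzakhani and Mohammadi [10].

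We obtain a power saving in both problems.

**Theorem 1.1.** *For each $n\ge3$ there is $\delta=\delta(n)>0$ with the following property. For all $a$ and $k$, and every infinite $\mathcal G$-invariant set $S$ of nonexceptional integer solutions of (1), there is $c_S>0$ such that*

$$N_S(R)=c_S(\log R)^{\beta}+O_S\big((\log R)^{\beta-\delta}\big)\qquad(R\to\infty).$$

**Theorem 1.2.** *For every $\Sigma$ as above there is $c_\Sigma>0$ such that*

$$N_\Sigma(L)=c_\Sigma L^{\beta(4)}+O_\Sigma\big(L^{\beta(4)-\delta(4)}\big)\qquad(L\to\infty).$$

Both theorems follow from a statement in which the equation no longer appears. Consider the rooted tree in which every vertex has $n-1$ children, numbered from $1$ to $n-1$.

**Definition.** *An almost additive labelling assigns real numbers $y_1(v)\le\dots\le y_n(v)$ to each vertex $v$, in such a way that, for some constants $C_0,c_0>0$ and all $v$:*

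- *(A1) the first $n-1$ labels of the $j$th child of $v$ are the labels of $v$ with $y_j(v)$ omitted;*
- *(A2) $|y_n(v)-y_1(v)-\dots-y_{n-1}(v)|\le C_0$;*
- *(A3) $y_n(v)\ge y_{n-1}(v)+c_0$.*

**Theorem 1.3.** *For each $n\ge3$ there are $\beta>1$ and $\delta>0$ such that every almost additive labelling satisfies*

$$\#\{v:\ y_n(v)\le L\}=cL^\beta+O(L^{\beta-\delta}).$$

*The constant $c>0$ and the implied constant depend on the labelling.*

**Remark 1.4.** We define $\beta$ in Section 2 through a transfer operator, and the proofs do not use (2). Comparing Theorem 1.1 with (2) shows that this $\beta$ is Baragar's exponent. We have not computed $\delta$, and the proof gives a very small value. For Markoff's equation the results quoted above are much stronger.

Our reduction to a resolvent bound follows the method of Baladi and Hachemi [4], which builds on Baladi–Vallée [5], Dolgopyat [9] and Melbourne [18]. In [4], a Dirichlet series attached to Euclid's algorithm is expressed through the resolvent of a transfer operator, and the resolvent is bounded at high frequency by contradiction. If iterates of the operator decay slowly, the triangle inequality is almost an equality. This produces an approximate eigenfunction, whose values on a few periodic orbits violate a diophantine condition. The resulting pole-free region narrows like a power of the frequency. In our problem such a region would save only a power of $\log\log R$.

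We instead look for cancellation locally. At frequency $t$, we compare two points at distance about $1/|t|$ along $n-1$ branches. An unconditional lower bound for a cross-ratio (Lemma 2.5) takes the place of the diophantine condition. It shows that the points where the triangle inequality is almost sharp form a sparse set (Lemma 2.6). A random orbit spends a positive proportion of its time outside such sets (Lemma 2.7), and this gives a strip of fixed width.

Section 2 contains these estimates. In Section 3 we pass from the linear semigroup to the Dirichlet series of an almost additive labelling. Theorems 1.3 and 1.1 are proved in Section 4, and Theorem 1.2 in the Appendix.

Several ingredients come from earlier work. The linear semigroup, its acceleration, the transfer operator and the descent in Section 4.2 follow [11]. The cone argument in Lemma 2.1 is due to Avila and Delecroix [2]. Cancellation at scale $1/|t|$, combined with the Cauchy–Schwarz inequality, is the principle of Dolgopyat's paper [8]. Its versions for infinitely many branches in [3, 5] concern Lebesgue measure, whereas our weights live on a nonconformal fractal. Working with cylinders to avoid a doubling property is an idea of Stoyanov [21], and large deviations were used for a similar purpose by Li and Pan [15]. For independent products of matrices, a related spectral gap was proved by Li [14]. We prove the estimate we need directly. It and the comparison in Section 3, which tolerates a bounded error at every move, are what we add to [11].

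## 2. Dolgopyat estimates for $\mathbf H_{\sigma+it}$

Put $d=n-1$ and $\rho=2/3$. For $y\in\mathbb R^d$ write $|y|=\sum|y_i|$ and $y_*=y_1+\dots+y_{d-1}$. In this section, the constants implied by $\ll$ and $\asymp$ depend only on $d$ and on a compact subset of $(1,\infty)$ containing $\sigma=\Re s$.

For $1\le j\le d$, let

$$\gamma_jy=(y_1,\dots,y_{j-1},y_{j+1},\dots,y_d,\ y_1+\dots+y_d).$$

These are nonnegative integer matrices of determinant $\pm1$, and $\gamma_d^Ay=y+Ay_*e_d$. Set

$$\mathcal K=\{y\ne0:\ 0\le y_1\le\dots\le y_d\le d\,y_{d-1}\},\qquad X=\{x\in\mathcal K:\ |x|=1\},$$

$$\mathcal H=\{\gamma_j\gamma_d^A:\ 1\le j\le d-1,\ A\ge0\}.$$

The set $X$ is compact and convex, and each $g\in\mathcal H$ maps $\mathcal K$ into itself. For $y\in\mathcal K$ we have $y_*\ge y_{d-1}\ge|y|/d^2$. If $g=\gamma_j\gamma_d^A\in\mathcal H$, then $|gy|=2|y|+2Ay_*-y_j$, so

$$|gy|\ge\tfrac32|y|,\qquad |gy|\asymp|\gamma_d^Ay|\asymp(A+1)|y|. \tag{3}$$

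Let $\mathcal H^m$ be the set of words of length $m$ in $\mathcal H$, and let $\mathcal H^*$ be the set of all words, including the empty one. A word $w$ acts as the product of its letters. We write $\|w\|$ for its operator norm with respect to $|\cdot|$, and $w\cdot x=wx/|wx|$. By (3), $\|w\|\ge\rho^{-m}$ on $\mathcal H^m$.

**Lemma 2.1.** *There is $C_1\ge1$ such that, for all words $w,w'$ and all $x,x'\in X$,*

$$d^{-2}\|w\|\le|wx|\le\|w\|,\qquad d^{-4}\|w\|\|w'\|\le\|ww'\|\le\|w\|\|w'\|,$$

$$\big|\log|wx|-\log|wx'|\big|\le d^2|x-x'|,\qquad |w\cdot x-w\cdot x'|\le C_1\|w\|^{-1}|x-x'|.$$

**Proof.** Let $D$ be the set of positive row vectors $\xi$ with $(d-1)\max_i\xi_i\le\sum_i\xi_i$. The coordinates of $\xi\gamma_j$ are $\xi_d$ and the $\xi_i+\xi_d$ with $i<d$. Their sum is $\sum\xi_i+(d-1)\xi_d$, so $D\gamma_j\subset D$.

In particular $\xi^w=(1,\dots,1)w$ lies in $D$. We have $|wx|=\xi^wx$ and $\|w\|=\max_i\xi_i^w$. Any two coordinates of a vector in $D$ add up to at least its largest coordinate. Since $x_d\ge x_{d-1}\ge d^{-2}$, this gives $|wx|\ge d^{-2}\|w\|$. The bounds for $\|ww'\|$ and for the logarithms follow.

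Next suppose that $\xi\in D$ and $\xi u=0$. Then

$$\sum_iu_i=\sum_i\Big(1-\frac{\xi_i}{\max_l\xi_l}\Big)u_i .$$

The coefficients on the right are nonnegative and have sum at most $1$. Hence $\|\gamma_ju\|_\infty\le\|u\|_\infty$ for each $j$. By induction on the number of factors $\gamma_j$ in $w$, the condition $\xi^wu=0$ implies $\|wu\|_\infty\le\|u\|_\infty$. Apply this to $u=x/|wx|-x'/|wx'|$, for which $wu=w\cdot x-w\cdot x'$ and $|u|\ll\|w\|^{-1}|x-x'|$. $\square$

The nested sets $\gamma_1^m\cdot X$ therefore shrink to a point $x^\circ$. This point is an eigenvector of $\gamma_1$ with eigenvalue greater than $1$, so its coordinates are positive and strictly increasing.

For $s=\sigma+it$ with $\sigma>1$, define

$$\mathbf H_sf(x)=\sum_{g\in\mathcal H}|gx|^{-s}f(g\cdot x),\qquad f\in\mathrm{Lip}(X).$$

By (3), this is a holomorphic family of bounded operators on $\mathrm{Lip}(X)$.

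**Lemma 2.2.** *For real $\sigma>1$, the operator $\mathbf H_\sigma$ has a simple eigenvalue $\lambda(\sigma)>0$, and the rest of its spectrum lies in a smaller disc. The eigenfunction can be chosen with $h_\sigma\asymp1$ and $\mathrm{Lip}(h_\sigma)\ll1$. We have $\lambda'<0$, and there is a unique $\beta>1$ with $\lambda(\beta)=1$. Moreover,*

$$\|\mathbf H_s^mf\|_\infty\ll\lambda(\sigma)^m\|f\|_\infty,\qquad \mathrm{Lip}(\mathbf H_s^mf)\ll\lambda(\sigma)^m\big(|s|\,\|f\|_\infty+\rho^m\mathrm{Lip}(f)\big). \tag{4}$$

**Proof.** By Lemma 2.1, the sums $\sum_{w\in\mathcal H^m}\|w\|^{-\sigma}$ are multiplicative in $m$ up to bounded factors. They are therefore $\asymp\lambda(\sigma)^m$ for some $\lambda(\sigma)>0$, and (4) follows from the same lemma. The functions $\lambda(\sigma)^{-m}\mathbf H_\sigma^m1$ are $\asymp1$ and uniformly Lipschitz. A limit point of their Cesàro means gives $h_\sigma$.

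By (4) and Hennion's theorem [12], the essential spectral radius of $\mathbf H_s$ is at most $\rho\lambda(\sigma)$. Consider the Markov operator $\mathbf Pf=\mathbf H_\sigma(h_\sigma f)/(\lambda(\sigma)h_\sigma)$, whose powers are bounded. Suppose that $\mathbf Pf=zf$ with $|z|=1$ and $f\neq0$, and that $|f|$ is maximal at $x$. Then $f(\gamma_1^m\cdot x)=z^mf(x)$, and letting $m\to\infty$ gives $z=1$. The same argument shows that a real invariant function takes both its maximum and its minimum at $x^\circ$, so it is constant. This proves the spectral statement, and $\lambda$ is analytic by perturbation theory.

Finally, (3) gives $\lambda(\sigma+u)\le\rho^u\lambda(\sigma)$ for $u>0$. It also gives $\lambda(\sigma)\ge\min\mathbf H_\sigma1\to\infty$ as $\sigma\downarrow1$. $\square$

From now on $\sigma$ lies in $I=[(1+\beta)/2,\ \beta+1]$. For $|t|\ge1$ we use the norm $\|f\|_{(t)}=\|f\|_\infty+\mathrm{Lip}(f)/|t|$. Our goal in this section is the following bound.

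**Proposition 2.3.** *There is $0<\delta_0\le\min\{1/2,(\beta-1)/2\}$ such that $(\mathrm{Id}-\mathbf H_s)^{-1}$ is meromorphic on a neighbourhood of the strip $\beta-\delta_0\le\sigma\le\beta+1$. Its only pole there is a simple pole at $\beta$, and the residue maps strictly positive functions to strictly positive functions. In this strip,*

$$\|(\mathrm{Id}-\mathbf H_s)^{-1}\|_{(t)}\ll|t|\qquad\text{for }|t|\ge1.$$

We first establish two nondegeneracy properties. Both use the $d$ letters

$$F=\{\gamma_1,\dots,\gamma_{d-1},\ \gamma_1\gamma_d\}\subset\mathcal H$$

and the identities

$$\gamma_jy-\gamma_{j+1}y=(y_{j+1}-y_j)e_j\quad(1\le j\le d-2),\qquad \gamma_1\gamma_dy-\gamma_1y=y_*(e_{d-1}+e_d). \tag{5}$$

The first property concerns the size of the cylinder $w\cdot X$, which we measure by

$$\kappa(w)=\|{\wedge^2}w\|/\|w\|^2 .$$

**Lemma 2.4.** *There are $C_2\ge1$ and a finite set $E$ of words such that the following hold for all words $w,w'$.*

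*(a) $\operatorname{diam}(w\cdot X)\le C_2\kappa(w)$.*

*(b) For any choice of points $x_e\in e\cdot X$, $e\in E$, we have $\max_{e,e'}|w\cdot x_e-w\cdot x_{e'}|\ge C_2^{-1}\kappa(w)$.*

*(c) Both $\kappa(ww')$ and $\kappa(w'w)$ lie between $C_2^{-1}\|w'\|^{-2d}\kappa(w)$ and $C_2\|w'\|^{-1}\kappa(w)$.*

**Proof.** For $p,p'\in X$ we have $|p\wedge p'|\asymp|p-p'|$. Indeed $p\wedge p'=p\wedge(p'-p)$, and contracting $p\wedge p'$ with $(1,\dots,1)$ gives $p'-p$. Hence

$$|w\cdot x-w\cdot x'|\asymp\|w\|^{-2}\,|({\wedge^2}w)(x\wedge x')|,$$

which proves (a).

By (5), the span of the vectors $gx^\circ$, $g\in F$, contains $e_1,\dots,e_{d-2}$ and $e_{d-1}+e_d$. The last two coordinates of $\gamma_1x^\circ$ are distinct, so these $d$ vectors form a basis. Take $E=\{g\gamma_1^m:g\in F\}$ with $m$ large. Any choice of the $x_e$ is then close to the fixed basis $(g\cdot x^\circ)_{g\in F}$. The exterior products of pairs of the $x_e$ form a basis of $\wedge^2\mathbb R^d$ with uniformly bounded dual basis, and (b) follows.

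Part (b) and Lemma 2.1 give $\kappa(w')\ll\|w'\|^{-1}$. The upper bound in (c) now follows from submultiplicativity and $\|ww'\|\asymp\|w\|\|w'\|$. For the lower bound, Cramer's rule gives $\|{\wedge^2}(w')^{-1}\|\ll\|w'\|^{2d-2}$. $\square$

The second property replaces the diophantine condition of [4]. Put $F_q=\{\gamma_1^{q-1}g:g\in F\}\subset\mathcal H^q$.

**Lemma 2.5.** *There is $c_*>0$ such that, for all $q\ge1$ and all $x,x'\in X$,*

$$\max_{w,w'\in F_q}\Big|\log\frac{|wx|\,|w'x'|}{|wx'|\,|w'x|}\Big|\ge c_*|x-x'|.$$

**Proof.** Since $\xi\gamma_1=(\xi_d,\xi_1+\xi_d,\dots,\xi_{d-1}+\xi_d)$, induction shows that $(1,\dots,1)\gamma_1^{q-1}$ has nondecreasing coordinates, the last being at most twice the first. It is thus a multiple of some $\xi\in[1,2]^d$.

The forms $u\mapsto\xi gu$, $g\in F$, are independent. Indeed, if they all vanish at $u$, then (5) gives $u_1=\dots=u_{d-1}$ and $u_*=0$. Then $\xi\gamma_1u=(\xi_{d-1}+\xi_d)u_d=0$, so $u=0$. By compactness, $|u|\ll\max_{g\in F}|\xi gu|$ uniformly in $\xi\in[1,2]^d$.

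Let $\Theta$ be the maximum in the statement, which is bounded by Lemma 2.1. Put $b=\xi\gamma_1x'/\xi\gamma_1x$. Then $|\xi g(x'-bx)|\ll\Theta$ for every $g\in F$, so $|x'-bx|\ll\Theta$. Summing coordinates gives $|1-b|\le|x'-bx|$, and hence $|x-x'|\ll\Theta$. $\square$

We now fix $\sigma\in I$ and $t\ge2$. Negative $t$ are covered by complex conjugation. For $w\in\mathcal H^m$ put

$$\pi_w(x)=\frac{|wx|^{-\sigma}h_\sigma(w\cdot x)}{\lambda(\sigma)^mh_\sigma(x)}\asymp\lambda(\sigma)^{-m}\|w\|^{-\sigma}.$$

These weights sum to $1$ over $\mathcal H^m$, and $\pi_{ww'}(x)=\pi_w(w'\cdot x)\pi_{w'}(x)$. The functions $\log\pi_w$ are Lipschitz, uniformly in $w$. The operator $\mathbf P_tf=\mathbf H_s(h_\sigma f)/(\lambda(\sigma)h_\sigma)$ satisfies

$$\mathbf P_t^mf(x)=\sum_{w\in\mathcal H^m}\pi_w(x)|wx|^{-it}f(w\cdot x).$$

Choose $C_3\ge1$, depending only on $d$, such that for all words $w$ and all $x,y,y'\in X$,

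$$\pi_w(y)\le C_3\pi_w(x),\qquad \big|\pi_w(y)|wy|^{-it}-\pi_w(y')|wy'|^{-it}\big|\le C_3t\,\pi_w(x)|y-y'|. \tag{6}$$

Set

$$r_2=\frac1{2d^2},\qquad r_1=4^{-d}C_2^{-3}r_2,\qquad r_0=\frac{r_1}4 .$$

A subset of $X$ is *sparse* if no two of its points are at a distance in $[r_1/t,\ r_2/t]$. Let $B(x)$ be the closed ball in $X$ of centre $x$ and radius $r_0/t$, and put

$$[f](x)=\max\Big\{\sup_{B(x)}|f|,\ \frac{\mathrm{Lip}(f|_{B(x)})}{4C_3t}\Big\}.$$

Since $X$ is convex, $\sup_x[f](x)\asymp\|f\|_{(t)}$.

The next lemma is our local counterpart of [4, Lemma 2.2]. It says that $f$ can behave like an eigenfunction only on a sparse set.

**Lemma 2.6.** *There are $q\ge1$, $\vartheta\in(0,1/2)$, $C_4$ and $t_1$, depending only on $d$, with the following property. If $t\ge t_1$ and $f\in\mathrm{Lip}(X)$, there is a sparse set $R(f)$ such that*

$$[\mathbf P_t^qf](x)^2\le e^{C_4/t}\,(1-\vartheta)^{\mathbf 1\{x\notin R(f)\}}\sum_{w\in\mathcal H^q}\pi_w(x)\,[f](w\cdot x)^2\qquad(x\in X).$$

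**Proof.** Put $\varepsilon=\min\{1/2,\ c_*r_1/20\}$. Choose $q$ so that

$$C_1\rho^q\le\min\Big\{\frac1{4C_3},\ \frac{r_0}{2r_2},\ \frac{\varepsilon}{16C_3r_2}\Big\}. \tag{7}$$

Let $p_0>0$ be a lower bound for $\pi_w$ with $w\in F_q$, uniform in $\sigma\in I$, and put $\vartheta=\varepsilon^2p_0/4$. Write $u_w=[f](w\cdot x)$ and $M(x)^2=\sum\pi_w(x)u_w^2$, where sums run over $\mathcal H^q$.

Each $w\in\mathcal H^q$ maps $B(x)$ into $B(w\cdot x)$. For $y\in B(x)$, the Cauchy–Schwarz inequality and the Lipschitz bound for $\log\pi_w$ give

$$|\mathbf P_t^qf(y)|^2\le\sum\pi_w(y)u_w^2\le e^{C_4/t}M(x)^2. \tag{8}$$

By (6) and (7), the Lipschitz constant of $\mathbf P_t^qf$ on $B(x)$ is at most

$$\big(C_3t+4C_3^2t\,C_1\rho^q\big)\sum\pi_w(x)u_w\le2C_3t\,M(x). \tag{9}$$

Thus $[\mathbf P_t^qf](x)^2\le e^{C_4/t}M(x)^2$ everywhere. Define

$$R(f)=\{x:\ [\mathbf P_t^qf](x)^2>(1-\vartheta)M(x)^2\}.$$

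It remains to show that this set is sparse when $t$ is so large that $e^{C_4/t}\le1+\vartheta$.

Let $x\in R(f)$. By (9), there is $y\in B(x)$ such that $z=\mathbf P_t^qf(y)$ satisfies $|z|^2>(1-\vartheta)M(x)^2$. In particular $z\ne0$. Put $z_w=|wy|^{-it}f(w\cdot y)$, so that $|z_w|\le u_w$ and $z=\sum\pi_w(y)z_w$. By (8),

$$\sum\pi_w(y)\big(|z_w-z|^2+u_w^2-|z_w|^2\big)=\sum\pi_w(y)u_w^2-|z|^2\le4\vartheta|z|^2 .$$

Every term on the left is nonnegative. Therefore

$$|z_w-z|\le\varepsilon|z|,\qquad u_w\le2|z|\qquad(w\in F_q). \tag{10}$$

Suppose that $x'\in R(f)$ and $r_1/t\le|x-x'|\le r_2/t$. Define $y'$, $z'$ and $z_w'$ in the same way. By symmetry we may assume that $|z'|\le|z|$. We have

$$\frac{r_1}{2t}\le|y-y'|\le\frac{2r_2}t,\qquad |x-y'|\le\frac{2r_2}t .$$

By (7), both $w\cdot y$ and $w\cdot y'$ lie in $B(w\cdot x)$. For $w\in F_q$, (7) and (10) then give

$$|f(w\cdot y)-f(w\cdot y')|\le4C_3t\,u_w\,C_1\rho^q\,\frac{2r_2}t\le\varepsilon|z|.$$

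Put $\omega_w=(|wy|/|wy'|)^{it}$. The last inequality says that $|z_w'-\omega_wz_w|\le\varepsilon|z|$. Using (10) at $x$ and at $x'$, we get $|z'-\omega_wz|\le3\varepsilon|z|$. Hence

$$|\omega_w-\omega_{w'}|\le6\varepsilon\qquad(w,w'\in F_q).$$

On the other hand, Lemma 2.5 provides $w,w'\in F_q$ with $\omega_w/\omega_{w'}=e^{i\phi}$ and $|\phi|\ge c_*r_1/2$. By Lemma 2.1, this $\phi$ also satisfies $|\phi|\le2d^2t|y-y'|\le2$. So $|\omega_w-\omega_{w'}|\ge c_*r_1/\pi>6\varepsilon$, a contradiction. $\square$

Fix $x\in X$ and $N\ge1$. Choose random blocks $w_1,\dots,w_N\in\mathcal H^q$ with joint probability $\pi_{w_N\cdots w_1}(x)$. Put $x_0=x$ and $x_m=w_m\cdot x_{m-1}$.

**Lemma 2.7.** *There are $B,c_1>0$, depending only on $d$, such that for $N\ge B\log t$ and any sparse sets $R_0,\dots,R_{N-1}$,*

$$\mathbb P\big(\#\{0\le m<N:\ x_m\notin R_m\}\le c_1N\big)\ll e^{-c_1N}.$$

**Proof.** Put $\theta=r_2/C_2$. For $0\le i\le m\le N$ define

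$$w(i,m)=w_m\cdots w_{i+1},\qquad \ell(i,m)=\log\frac{t\,\kappa(w(i,m))}{\theta},\qquad b_i=\log\|w_i\|\ge\log\tfrac32 .$$

Here $w(m,m)$ is the empty word, so $\ell(m,m)>0$. By Lemma 2.4(c), there is $C_5$ such that, for $i'\le i\le m\le m'$,

$$\ell(i',m')\le\ell(i,m)+C_5-(i-i'+m'-m)\log\tfrac32,\qquad \ell(i-1,m)\ge\ell(i,m)-C_5b_i. \tag{11}$$

The first inequality has the following consequence:

$(*)$ If one of the indices $i,m$ is fixed, then $0\le\ell(i,m)\le T$ holds for $O(T+1)$ values of the other.

*Step 1: cylinders of the right size contain a subcylinder avoiding a sparse set.* Let $R$ be sparse and suppose that $\theta/t\le\kappa(w)\le e^T\theta/t$. Let $j\ge0$ be least with $\kappa(w\gamma_1^j)\le\theta/t$. By Lemma 2.4(c) and $\|\gamma_1\|=2$, we have $j\ll T+1$ and $\kappa(w\gamma_1^j)\ge C_2^{-1}4^{-d}\theta/t$.

If every set $w\gamma_1^je\cdot X$, $e\in E$, met $R$, then Lemma 2.4(a, b) would give two points of $R$ at a distance in $[r_1/t,r_2/t]$. So one of these sets avoids $R$. We may append further letters $\gamma_1$, since this only shrinks the set. Thus there are an integer $J\ge1$ and a finite set $V\subset\mathcal H^{qJ}$, depending only on $d$ and $T$, such that $wv\cdot X\cap R=\emptyset$ for some $v\in V$.

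*Step 2: many cylinders of the right size occur.* Take $B$ large. By (11), $\ell(0,m)<0$ for all $m\ge N/2$. For $N/2\le m<N$, let $i(m)$ be the least $i$ with $\ell(i,m)\ge0$. Then $1\le i(m)\le m$, and (11) gives

$$0\le\ell(i(m),m)\le C_5b_{i(m)}.$$

By $(*)$, a given $i$ equals $i(m)$ for at most $C_6b_i$ values of $m$.

Let $\eta=(\beta-1)/4$. The series $\sum_{w\in\mathcal H^q}\|w\|^{\eta-\sigma}$ converges uniformly for $\sigma\in I$. Given $w_1,\dots,w_{i-1}$, the block $w_i$ has law $\pi_w(x_{i-1})$. We can therefore fix $b$, depending only on $d$, such that

$$\mathbb E\big(e^{\eta b_i\mathbf 1\{b_i>b\}}\ \big|\ w_1,\dots,w_{i-1}\big)\le e^{\eta/(8C_6)} .$$

By Markov's inequality, outside an event of probability at most $e^{-\eta N/(8C_6)}$ we have

$$\sum_ib_i\mathbf 1\{b_i>b\}\le\frac N{4C_6}. \tag{12}$$

When (12) holds, at least $N/5$ values of $m$ have $b_{i(m)}\le b$.

Put $T=C_5b$, and take $J$ and $V$ from Step 1. Call $i$ *available* if $J\le i<N$ and $0\le\ell(i,m)\le T$ for some $m$ with $i\le m<N$. When (12) holds, at least $N/(5C_6b)-J$ indices are available. Increasing $B$ if necessary, some residue class modulo $J$ then contains at least $c_2N$ available indices, with $c_2>0$ depending only on $d$.

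*Step 3: a positive proportion of available indices succeed.* Let $\mathcal F_i$ be the $\sigma$-algebra generated by $w_{i+1},\dots,w_N$. The availability of $i$ is $\mathcal F_i$-measurable. For available $i$, let $m_i$ be the least $m$ in the definition. By Step 1 we can choose an $\mathcal F_i$-measurable $v_i\in V$ with

$$w(i,m_i)v_i\cdot X\cap R_{m_i}=\emptyset .$$

Call $i$ *successful* if it is available and $w(i-J,i)=v_i$. In that case $x_{m_i}\notin R_{m_i}$.

Given $w(i,N)=u$, the conditional probability that $w(i-J,i)=v$ is

$$\frac{\sum_{v'\in\mathcal H^{q(i-J)}}\pi_u(vv'\cdot x)\,\pi_v(v'\cdot x)\,\pi_{v'}(x)}{\sum_{v''\in\mathcal H^{qi}}\pi_u(v''\cdot x)\,\pi_{v''}(x)}\ \ge\ C_3^{-1}\min_X\pi_v .$$

For $v\in V$ this is at least some $p_1>0$ depending only on $d$.

Fix a residue class modulo $J$. Let $A$ and $S$ be the numbers of available and successful indices in it. Success at $i$ is $\mathcal F_{i-J}$-measurable. Revealing the blocks from $w_N$ downwards therefore gives

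$$\mathbb E\big(2^{-S}(1-p_1/2)^{-A}\big)\le1 .$$

Hence $\mathbb P(A\ge c_2N,\ S\le c_3N)\le2^{c_3N}(1-p_1/2)^{c_2N}$, which is exponentially small if $c_3>0$ is small enough. Sum this over the $J$ classes and use Step 2. With exponentially small probability of failure, more than $c_3N$ indices are successful. By $(*)$, each $m$ equals $m_i$ for only $O(T+1)$ indices $i$, and the lemma follows. $\square$

**Proof of Proposition 2.3.** Let $t\ge t_1$ and $N\ge B\log t$. Put $f_m=\mathbf P_t^{qm}f$ and $R_m=R(f_{N-1-m})$. These sparse sets do not depend on the random blocks. Iterating Lemma 2.6 gives

$$[f_N](x)^2\le e^{C_4N/t}\;\mathbb E\Big((1-\vartheta)^{\#\{m<N:\ x_m\notin R_m\}}\Big)\,\sup_X[f]^2 .$$

By Lemma 2.7, the expectation is $\ll(1-\vartheta)^{c_1N}+e^{-c_1N}$. This beats the factor $e^{C_4N/t}$ once $t$ is large. Using (4) for powers that are not multiples of $q$, we obtain $t_2,c_4>0$ such that

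$$\|\mathbf H_s^m\|_{(t)}\ll\lambda(\sigma)^me^{-c_4m}\qquad(\sigma\in I,\ |t|\ge t_2,\ m\ge2qB\log|t|). \tag{13}$$

For all $m$, (4) gives $\|\mathbf H_s^m\|_{(t)}\ll\lambda(\sigma)^m$. Choose $\delta_0$ so small that $\log\lambda(\beta-\delta_0)\le\min\{c_4/2,\ 1/(4qB)\}$. For $|t|\ge t_2$, the Neumann series then converges in the strip and has norm $\ll|t|^{1/2}\log|t|\ll|t|$.

It remains to treat $|t|\le t_2$. For $\sigma>\beta$ the spectral radius of $\mathbf H_s$ is at most $\lambda(\sigma)<1$. Near $s=\beta$, Lemma 2.2 and analytic perturbation theory give a simple pole. Its residue is $-\lambda'(\beta)^{-1}\lim_m\mathbf H_\beta^m$, which has the required positivity.

Suppose finally that $\sigma=\beta$, $t\ne0$, and $1$ is in the spectrum of $\mathbf H_s$. Since the essential spectral radius is less than $1$, there is $f$ with $\mathbf P_tf=f$ and $\|f\|_\infty=1$. Let $\Lambda=\{|f|=1\}$. Equality in the triangle inequality gives

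$$g\cdot x\in\Lambda,\qquad |gx|^{-it}f(g\cdot x)=f(x)\qquad(x\in\Lambda,\ g\in\mathcal H).$$

Thus $\mathbf P_{jt}^m(f^j)=f^j$ on $\Lambda$ for all $j,m\ge1$. This contradicts (13) when $j$ is large. So $\mathrm{Id}-\mathbf H_s$ is invertible at all these points, and we conclude by compactness after reducing $\delta_0$. $\square$

## 3. Bounds on the Dirichlet series of an almost additive labelling

Fix an almost additive labelling. Implied constants may now depend on it. Write $y(v)=(y_1(v),\dots,y_d(v))$.

Adding the same constant to all labels preserves (A1)–(A3), with a new $C_0$, and does not affect the conclusion of Theorem 1.3 if $\delta\le1$. The smallest label cannot decrease from a vertex to its children. After adding a large constant, we may therefore assume that

$$y_1(v)\ge1,\qquad |y(v)|-C_0\le y_n(v)\le|y(v)|.$$

If $v'$ is the $j$th child of $v$, then

$$y(v')=\gamma_jy(v)-\epsilon\, e_d\quad\text{with }0\le\epsilon\le C_0,\qquad |y(v')|\ge|y(v)|+c_0. \tag{14}$$

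Define

$$Z(s)=\sum_v|y(v)|^{-s}.$$

**Proposition 3.1.** *The series $Z(s)$ converges absolutely for $\sigma\ge\beta+1/2$. The function $(s-\beta)Z(s)$ extends holomorphically to the strip $\beta-\delta_0<\sigma<\beta+1$, where it is $O((1+|t|)^3)$. Its value at $\beta$ is positive.*

**Proof.** *The linear series.* For $y\in\mathcal K$ let

$$\varphi_s(y)=\sum_{A\ge0}|\gamma_d^Ay|^{-s}=\sum_{A\ge0}(|y|+Ay_*)^{-s}.$$

On $X$ we have $\|\varphi_s\|_\infty\ll1$ and $\mathrm{Lip}(\varphi_s)\ll|s|$, for $\sigma\in I$. Put $G_s=(\mathrm{Id}-\mathbf H_s)^{-1}\varphi_s$, and extend it to $\mathcal K$ by $G_s(y)=|y|^{-s}G_s(y/|y|)$. Then

$$G_s(y)=\varphi_s(y)+\sum_{g\in\mathcal H}G_s(gy). \tag{15}$$

By Proposition 2.3, $G_s^*=(s-\beta)G_s$ is holomorphic in the strip, and $G_\beta^*(y)\asymp|y|^{-\beta}$. For $y,y'\in\mathcal K$ with $|y-y'|\le|y|/2$, the same proposition gives

$$|G_s^*(y)|\ll(1+|t|)^3|y|^{-\sigma},\qquad |G_s^*(y)-G_s^*(y')|\ll(1+|t|)^3|y|^{-\sigma}\,\frac{|y-y'|}{|y|}. \tag{16}$$

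*Acceleration.* Let $v(A)$ be the vertex reached from $v$ by passing $A$ times to the $d$th child. For $g=\gamma_j\gamma_d^A\in\mathcal H$, let $gv$ be the $j$th child of $v(A)$. This defines $wv$ for all words $w$. Each vertex of the subtree rooted at $v$ is $(wv)(A)$ for a unique pair $(w,A)$.

Call a vertex *reduced* if it is a $j$th child with $j<d$. If $v'$ is reduced and has parent $v$, then

$$y_d(v')=y_n(v)\le d\,y_d(v)=d\,y_{d-1}(v'),$$

so $y(v')\in\mathcal K$.

The first $d-1$ labels are constant along the ray $(v(A))_{A\ge0}$, so the errors in (14) simply add up along it. For reduced $v$, with $y=y(v)$, we obtain from (3) that

$$|y(v(A))-\gamma_d^Ay|\ll\frac{|\gamma_d^Ay|}{|y|},\qquad |y(gv)-gy|\ll\frac{|gy|}{|y|}. \tag{17}$$

Call $v$ *deep* if it is reduced and $|y(v)|\ge L_0$, where $L_0$ will be taken large. The relative errors in (17) are then at most $1/2$. If $v$ is deep, so is every $wv$. The implied constants in the next two steps do not depend on $L_0$.

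*An a priori bound.* Put $\sigma_1=\beta+1/2$, and extend $h=h_{\sigma_1}$ to $\mathcal K$ homogeneously of degree $-\sigma_1$. Then $\sum_gh(gy)=\lambda(\sigma_1)h(y)$, with $\lambda(\sigma_1)<1$. By (17), for deep $v$,

$$\sum_{g\in\mathcal H}h(y(gv))\le\big(1+O(L_0^{-1})\big)\lambda(\sigma_1)\,h(y(v))\le\lambda_1h(y(v)),$$

where $\lambda_1=(1+\lambda(\sigma_1))/2<1$ and $L_0$ is large. Iterating, and using $|y(wv)|\ge|y(v)|$, we get

$$\sum_{w\in\mathcal H^m}|y(wv)|^{-\sigma'}\ll\lambda_1^m|y(v)|^{-\sigma'}\qquad(\sigma'\ge\sigma_1,\ v\text{ deep}). \tag{18}$$

*Deep subtrees.* Put $\psi_s(v)=\sum_{A\ge0}|y(v(A))|^{-s}$. For deep $v$ we have $\psi_s(v)\ll|y(v)|^{-\sigma}$. The contribution to $Z(s)$ of the subtree rooted at $v$ is

$$Z(s,v)=\sum_{w\in\mathcal H^*}\psi_s(wv).$$

By (18), this converges absolutely for $\sigma\ge\sigma_1$ and is $O(|y(v)|^{-\sigma})$.

Consider the defect

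$$\Delta_s(v)=\psi_s(v)+\sum_{g\in\mathcal H}G_s(y(gv))-G_s(y(v)).$$

By (15), it equals

$$\big(\psi_s(v)-\varphi_s(y(v))\big)+\sum_{g\in\mathcal H}\big(G_s(y(gv))-G_s(gy(v))\big).$$

The series $\sum_A(A+1)^{-\sigma}$ converges uniformly in the strip. So (3), (16) and (17) show that $(s-\beta)\Delta_s(v)$ is holomorphic there, with

$$|(s-\beta)\Delta_s(v)|\ll(1+|t|)^3|y(v)|^{-\sigma-1}. \tag{19}$$

For $\sigma_1<\sigma<\beta+1$, sum $\Delta_s(wv)$ over the words of length less than $m$. The terms involving $G_s$ telescope. The remaining sum $\sum_{w\in\mathcal H^m}G_s(y(wv))$ tends to $0$ as $m\to\infty$, by (18). Hence

$$Z(s,v)=G_s(y(v))+\sum_{w\in\mathcal H^*}\Delta_s(wv).$$

Since $\delta_0\le1/2$, we have $\sigma+1\ge\sigma_1$ throughout the strip. By (18) and (19), the last identity continues $(s-\beta)Z(s,v)$ holomorphically to the strip, and

$$(s-\beta)Z(s,v)=G_s^*(y(v))+O\big((1+|t|)^3|y(v)|^{-\sigma-1}\big). \tag{20}$$

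We now fix $L_0$ so large that (20) is positive at $s=\beta$ for every deep $v$. The value there is real, because $Z(s,v)$ has real coefficients.

*The whole tree.* Let $\mathcal U$ consist of the root and the reduced vertices that are not deep. By (14), $\mathcal U$ is finite. Let $\mathcal D$ be the set of deep vertices of the form $gu$ with $u\in\mathcal U$ and $g\in\mathcal H$. The tree is the disjoint union of the rays starting in $\mathcal U$ and the subtrees rooted in $\mathcal D$. Thus

$$Z(s)=\sum_{u\in\mathcal U}\psi_s(u)+\sum_{v\in\mathcal D}Z(s,v).$$

By (14), both $|y(u(A))|$ and $|y(\gamma_j\gamma_d^Au)|$ are at least $1+c_0A$. It follows that $\mathcal D\ne\emptyset$, that the first sum is holomorphic and bounded in the strip, and that $\sum_{v\in\mathcal D}|y(v)|^{-\sigma}$ converges uniformly there. The proposition now follows from (16) and (20). $\square$

## 4. Proof of Theorems 1.3 and 1.1

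### 4.1. The case of an almost additive labelling

Let $N(L)=\#\{v:|y(v)|\le L\}$, and let $r>0$ be the residue of $Z$ at $\beta$. The threefold primitive of $N$ is given by Perron's formula:

$$N_3(L)=\frac16\sum_{|y(v)|\le L}(L-|y(v)|)^3=\frac1{2\pi i}\int_{\Re s=\beta+3/4}\frac{Z(s)\,L^{s+3}}{s(s+1)(s+2)(s+3)}\,ds .$$

By Proposition 3.1, $Z(s)\ll|t|^2$ for $|t|\ge1$. We may move the line to $\Re s=\beta-\delta_0/2$, which gives

$$N_3(L)=\frac{r\,L^{\beta+3}}{\beta(\beta+1)(\beta+2)(\beta+3)}+O\big(L^{\beta+3-\delta_0/2}\big).$$

The third difference of $N_3$ with step $H$, divided by $H^3$, is an average of $N$ over an interval of length $3H$. Apply this on $[L-3H,L]$ and on $[L,L+3H]$. Since $N$ is nondecreasing,

$$N(L)=\frac r\beta L^\beta+O\big(HL^{\beta-1}+H^{-3}L^{\beta+3-\delta_0/2}\big)\qquad(0<H\le L/6).$$

Take $H=L^{1-\delta_0/8}$. The error becomes $O(L^{\beta-\delta_0/8})$. As $y_n(v)=|y(v)|+O(1)$, counting by $y_n$ changes the result by $O(L^{\beta-1})$ beyond this error. This proves Theorem 1.3 with $\delta=\delta_0/8$, which depends only on $n$. $\square$

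### 4.2. The case of integer points

For a positive real solution of (1), ordered so that $x_1\le\dots\le x_n$, put

$$\alpha=a\,x_1\cdots x_{n-2}.$$

We state the descent lemma for real solutions, since the Appendix needs it in that form.

**Lemma 4.1.** *Given $\mu>0$ and $\alpha_0>2$, there is $R_0$ with the following property. Every ordered real solution with $x_1\ge\mu$, $\alpha\ge\alpha_0$ and $x_n\ge R_0$ satisfies*

$$x_n'<x_{n-1},\qquad(\alpha-1)x_{n-1}<x_n\le2\alpha x_{n-1},\qquad x_j'>x_n\quad(j<n).$$

*The logarithms of the ordered coordinates of this solution, and of those obtained by repeatedly moving a coordinate other than the largest, form an almost additive labelling.*

**Proof.** From (1) we have $x_n^2\le\alpha x_{n-1}x_n+|k|$. Hence $x_n\le2\alpha x_{n-1}\le2a\,x_{n-1}^{n-1}$ once $R_0^2\ge2|k|$. In particular $x_{n-1}$ is large when $R_0$ is.

The numbers $x_n$ and $x_n'$ are the roots of $Q(T)=T^2-\alpha x_{n-1}T+\sum_{i<n}x_i^2-k$, and

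$$Q(x_{n-1})=(2-\alpha)x_{n-1}^2+\sum_{i\le n-2}x_i^2-k .$$

If $\alpha\ge n+1$, this is at most $-x_{n-1}^2-k$. If $\alpha<n+1$, then $x_1,\dots,x_{n-2}$ are bounded in terms of $\mu$, and it is at most $(2-\alpha_0)x_{n-1}^2+O(1)$. In both cases $Q(x_{n-1})<0$ for large $R_0$.

Therefore $x_n'<x_{n-1}<x_n$, and $x_n=\alpha x_{n-1}-x_n'>(\alpha-1)x_{n-1}$. For $j<n$ we have $x_j'\ge\alpha x_n-x_j>x_n$.

A move at $j<n$ thus deletes $x_j$ and adds a new largest coordinate, which is (A1). It does not decrease $x_1$, $\alpha$ or $x_n$, so the hypotheses persist. The bounds $1/2\le x_n/(\alpha x_{n-1})\le2$ give (A2), and (A3) holds with $c_0=\log(\alpha_0-1)$. $\square$

**Proof of Theorem 1.1.** A solution with $x_1\cdots x_n\le0$ has $\sum x_i^2\le k$, so there are finitely many of these. Let $S^+$ be the set of positive points of $S$. Using the sign changes,

$$N_S(R)=2^{n-1}N_{S^+}(R)+O(1).$$

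No point of $S^+$ has $\alpha=2$, because $S$ contains no exceptional solution. Only finitely many have $\alpha=1$, since (1) then fixes the value of the positive definite form $x_{n-1}^2-x_{n-1}x_n+x_n^2$. Take $R_0$ from Lemma 4.1 with $\mu=1$ and $\alpha_0=3$, and larger than all coordinates of the solutions with $\alpha=1$. Call $x\in S^+$ *large* if $\max x_i\ge R_0$.

A large point has a unique largest coordinate. The move at this coordinate gives its *parent*. The other $n-1$ moves give distinct large points, its *children*, each of which has the original point as parent. A positive parent has a smaller maximum. If the parent of $x$ is large, then $x$ is one of its children, because the move from the parent to $x$ increases the maximum.

The large points therefore form a disjoint union of complete $(n-1)$-ary trees. The parent of each root is either positive and not large, or has a nonpositive coordinate. So there are finitely many roots, and there is at least one because $S$ is infinite. By Lemma 4.1, each tree carries an almost additive labelling with $y_n=\log\max x_i$. Apply Theorem 1.3 to each tree with $L=\log R$, and add the results. $\square$

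## Appendix. One-sided geodesics on the thrice-punctured projective plane

We prove Theorem 1.2. A *quad* on $\Sigma$ is a set of four one-sided simple closed geodesics, any two of which meet exactly once. We use the following facts from Huang and Norbury [13], in the coordinates used by Magee [16].

1. Each member of a quad can be replaced in exactly one way to give another quad. These replacements are the edges of a $4$-regular tree whose vertices are the quads.
2. Every one-sided simple closed geodesic belongs to a quad, and the quads containing it form a subtree.
3. Put $x(\gamma)=\sqrt{2\sinh(\ell(\gamma)/2)}$, where $\ell(\gamma)$ is the length of $\gamma$. The four numbers attached to a quad satisfy (1) with $n=4$, $a=1$, $k=0$, and replacing a member is the corresponding move.

Only finitely many closed geodesics have length below a given bound. Hence all the $x(\gamma)$ are at least some $\mu>0$, and only finitely many quads have their maximum below a given bound.

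For an ordered quad, (1) gives $x_3^2+x_4^2<\alpha x_3x_4$, so $\alpha=x_1x_2>2$. If $\alpha\le3$ then $x_1,x_2\le3/\mu$, which leaves finitely many possible values of $\alpha$. Thus $\alpha\ge\alpha_0$ for some $\alpha_0>2$, and Lemma 4.1 applies. As in Section 4.2, the quads with maximum at least $R_0$ form a finite nonempty union of ternary trees, each with an almost additive labelling.

We claim that each $\gamma$ with $x(\gamma)\ge R_0$ is the longest member of exactly one quad. Among the quads containing $\gamma$, choose one, $v$, with the smallest maximum. If $\gamma$ were not its longest member, the parent of $v$ would contain $\gamma$ and have a smaller maximum. So $\gamma$ is the longest member of $v$.

By the second fact, any other quad containing $\gamma$ is joined to $v$ by a path without backtracking through quads containing $\gamma$. The first step of this path goes to a child, since the parent of $v$ does not contain $\gamma$. Every later step then goes to a child as well. The maximum increases strictly along the path, so $\gamma$ is not the longest member at its end. This proves the claim.

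Up to finitely many exceptions, one-sided simple closed geodesics thus correspond bijectively to the vertices of these trees, with $y_4=\log x(\gamma)=\ell(\gamma)/4+O(1)$. Theorem 1.2 follows from Theorem 1.3. $\square$
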